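\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Correlations of the zeros of higher order derivatives of CUE characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting joint correlations, of every order, of the zeros of all derivatives of the CUE analogue of Hardy's $Z$-function. In particular, we compute their pair correlation form factors at every frequency $\alpha$. For the first derivative and $|\alpha|<1$ we obtain the function that Farmer, Gonek and Lee found for the zeros of the derivative of the Riemann $\xi$-function. For $|\alpha|>1$ our formulae supply the missing analogue of Montgomery's conjecture. Unlike Montgomery's form factor, this one is singular at every non-zero integer, and the singularities are given by Hankel determinants of modified Bessel functions. The Riemann hypothesis and the GUE hypothesis together imply the same formulae for all derivatives of the $\xi$-function.
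\end{abstract}

\section{Introduction}

The link between the Riemann zeta-function and random matrices began with the comparison of two form factors. Assuming the Riemann hypothesis (RH), Montgomery \cite{Mon} showed that the Fourier transform of the pair correlation of the zeros is $|\alpha|$ for $0<|\alpha|<1$. He conjectured that it is $1$ for $|\alpha|\geq1$, and this matches Dyson's result for random unitary matrices \cite{Dys}. Put $\Xi(t)=\xi(1/2+\ii t)$. On RH all derivatives of $\Xi$ have only real zeros, and one can ask how these are spaced. Farmer, Gonek and Lee \cite{FGL} proved on RH that the form factor of the zeros of $\Xi'$ is
\begin{equation}\label{FGL}
|\alpha|-4\alpha^2+\sum_{k=1}^\infty\frac{(k-1)!}{(2k)!}\,(2|\alpha|)^{2k+1}\qquad(0<|\alpha|<1).
\end{equation}
Their theorem leaves two questions. Do random matrices produce the same function? And what replaces it for $|\alpha|\geq1$? Both ask for the correlations of the zeros of the derivative of a random characteristic polynomial. No determinantal structure is known for these zeros, and to our knowledge neither question has been answered.

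Let $A\in\mathbb U(N)$ be Haar distributed, that is, a member of the Circular Unitary Ensemble (CUE), with eigenvalues $e^{\ii\theta_1},\ldots,e^{\ii\theta_N}$. We write $\E$ for the average over $A$, and set
\[
\Lambda(z)=\prod_{j=1}^N(1-ze^{-\ii\theta_j}),\qquad Z(\theta)=\prod_{j=1}^N2\sin\frac{\theta-\theta_j}{2}.
\]
The real function $Z$ is the analogue of Hardy's $Z$-function. Its $m$-th derivative is a constant multiple of $e^{-\ii N\theta/2}\Lambda_m(e^{\ii\theta})$, where
\[
\Lambda_m(z)=\Big(1-\frac2Nz\frac{d}{dz}\Big)^m\Lambda(z).
\]
The polynomial $\Lambda_m$ has degree $N$ and $\Lambda_m(0)=1$. By Rolle's theorem its zeros are of the form $e^{\ii\theta_j^{(m)}}$ with $\theta_j^{(m)}$ real, and the zeros of $\Lambda_m$ and $\Lambda_{m+1}$ interlace. Let $\X_N^{(m)}$ be the process of real zeros of $x\mapsto Z^{(m)}(2\pi x/N)$, which has density one. For $\re\omega>0$ define
\begin{equation}\label{defY}
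p_n^{(m)}=\sum_{j=1}^Ne^{-\ii n\theta_j^{(m)}},\qquad
Y_m(\omega)=\frac1N\sum_{n=1}^\infty p_n^{(m)}e^{-n\omega/N}=-\frac12+\sum_{x\in\X_N^{(m)}}\frac1{\omega+2\pi\ii x},
\end{equation}
the last sum being taken symmetrically. This paper evaluates the form factors
\begin{equation}\label{defF}
F_{m,m'}(\alpha)=\lim_{\substack{N\to\infty\\ n/N\to\alpha}}\frac1N\,\E\Big[p_n^{(m)}\,\overline{p_n^{(m')}}\Big]\qquad(\alpha>0)
\end{equation}
and the large-$N$ limits of the joint moments
\begin{equation}\label{mixed}
\E\Big[\prod_{a=1}^kY_{m_a}(\omega_a)\prod_{b=1}^l\overline{Y_{m'_b}(\omega'_b)}\Big].
\end{equation}
As $Y_m$ is essentially the Stieltjes transform of $\X_N^{(m)}$, the moments (\ref{mixed}) encode the correlations of every order.

For the eigenvalues themselves these quantities are classical, and $F_{0,0}(\alpha)=\min(\alpha,1)$. In \cite{CS}, Conrey and Snaith derived all eigenvalue correlations from averages of products of logarithmic derivatives. For derivatives, the results closest to ours are the following. In \cite{FR}, Farmer and Rhoades showed that differentiation evens out the spacings of real zeros. In \cite{Bian}, Bian studied the analogue of (\ref{FGL}) for higher derivatives of $\Xi$, again for $|\alpha|<1$. In \cite{CNN}, Chhaibi, Najnudel and Nikeghbali proved that the rescaled characteristic polynomial converges to a random entire function, from which the existence of a limit of $\X_N^{(m)}$ follows. In \cite{Sod}, Sodin studied the limiting process of critical points. He proved that it has stronger level repulsion than the sine process, and that it describes the zeros of $\Xi'$ under RH and the GUE hypothesis. These last two works construct the limit, but do not give formulae for its correlations. The zeros of $\Lambda'$ lie inside the unit disc and pose a different problem, for which see \cite{Mez,DFFHMP}.

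More is known about values of derivatives than about their zeros. In \cite{CRS}, Conrey, Rubinstein and Snaith expressed the moments of $Z'$ through the determinants $\det(I_{i+j-1}(2\sqrt x))$. In \cite{KW}, Keating and Wei treated joint moments of derivatives of arbitrary order, and it is their method that we adapt; see \cite{GMS} for later developments. Recently, Baluyot, Conrey, Irfan and Snaith \cite{BCIS} studied the mean square of the $n$-th coefficient of a fixed power of $\Lambda'/\Lambda$ when $n/N\to\alpha$, in connection with almost primes. These mean squares are special cases of the averages in Proposition \ref{prop:swap} below.

\subsection{Main results}

We give explicit formulae for (\ref{defF}) and for the limit of (\ref{mixed}), with no restriction on the orders of the derivatives or on $\alpha$. The general statements are Theorems \ref{thm:all}--\ref{thm:second}. Here we describe the case $F_1:=F_{1,1}$, which answers the two questions above. The first formula involves the Bessel kernel
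\[
K_\tau(x,y)=\int_0^\tau J_0(2\sqrt{\sigma x})\,I_0(2\sqrt{\sigma y})\,d\sigma
\]
and the polytopes
\[
\Sigma_d(\alpha)=\Big\{(x,y)\in[0,\infty)^d\times[0,1]^d:\ \sum_{i=1}^d(x_i+y_i)=\alpha\Big\},
\]
on which we use the measure $d\mu=dx_2\cdots dx_d\,dy_1\cdots dy_d$.

\begin{thm}\label{thm:bessel}
For every $\alpha>0$ the limit $F_1(\alpha)$ exists, and
\[
F_1(\alpha)=\sum_{d=1}^\infty\frac1{(d!)^2}\int_{\Sigma_d(\alpha)}\Big(\delta_{d,1}+(-1)^d\alpha\int_0^\infty e^{-\tau/2}\det_{d\times d}\big(K_\tau(x_i,y_j)\big)\frac{d\tau}{\tau}\Big)^2d\mu .
\]
\end{thm}

If the $\tau$-integral is deleted, what remains is $\min(\alpha,1)$. The second formula has finitely many terms for each $\alpha$. Throughout, $\oint$ includes a factor $1/2\pi\ii$ for each variable.

\begin{thm}\label{thm:pieces}
For $\alpha>0$ we have $F_1(\alpha)=\sum_{0\leq r\leq\alpha}f_r(\alpha)$, where $f_r$ is the entire function
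\begin{multline*}
f_r(\alpha)=\frac{(-1)^r}{(r!)^2}\,\mathcal D_t\mathcal D_{t'}\oint
e^{(\alpha-r)w+tt'/w^2}\det_{r\times r}\Big(\frac1{w-u_i-v_j}\Big)^2\\
\times\prod_{i=1}^r\exp\Big(u_i+v_i+\frac t{w-v_i}-\frac t{u_i}+\frac{t'}{w-u_i}-\frac{t'}{v_i}\Big)\,du\,dv\,dw\,\bigg|_{t=t'=0}.
\end{multline*}
Here $|u_i|=|v_i|=1$, $|w|=3$, and $\mathcal D_t=\partial_t-\alpha\log(1+2\partial_t)$ is expanded in powers of $\partial_t$.

At each integer $r\geq1$ the function $F_1$ has exactly $2r^2-2$ continuous derivatives. The next derivative jumps by $(-1)^r\kappa_r^2$, where
\begin{equation}\label{kappa}
\kappa_r=r\int_0^\infty e^{-\tau/2}\,\tau^{r^2/2-1}\det_{r\times r}\big(I_{i+j-1}(2\sqrt\tau)\big)\,d\tau-\delta_{r,1}\neq0 .
\end{equation}
\end{thm}

Thus the determinant that gives the $2r$-th moment of $Z'$ in \cite{CRS} also governs the $r$-th singularity of the form factor of its zeros. Since $\kappa_1=e^2-2$, the graph of $F_1$ has a sharp peak at $\alpha=1$, where its slope changes from about $15.02$ to about $-14.02$.

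These formulae lead to the following analogue of Montgomery's conjecture.

\begin{con}\label{conj}
Let $m,m'\geq0$, and let $\gamma$ and $\gamma'$ run over the zeros of $\Xi^{(m)}$ and $\Xi^{(m')}$ respectively. For $g\in C_c^\infty(\R)$,
\[
\lim_{T\to\infty}\frac{2\pi}{T\log T}\sum_{T<\gamma\leq2T}\ \sum_{\gamma'}g\Big((\gamma-\gamma')\frac{\log T}{2\pi}\Big)=\widehat g(0)+\int_\R\widehat g(\alpha)F_{m,m'}(|\alpha|)\,d\alpha .
\]
\end{con}

It is a consequence of the standard conjectures on $\Xi$ itself. Let $h$ be uniformly distributed in $[T,2T]$, and let $\X_{\Xi,T}^{(m)}$ consist of the points $(\gamma-h)\log T/2\pi$ with $\Xi^{(m)}(\gamma)=0$. By the \emph{GUE hypothesis} we mean that $\X^{(0)}_{\Xi,T}$ converges in law to the sine process.

\begin{thm}\label{thm:zeta}
Assume RH and the GUE hypothesis. Then the processes $\X_{\Xi,T}^{(m)}$, $m\geq0$, have the same joint limit in law as the processes $\X_N^{(m)}$, and Conjecture \ref{conj} holds.
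\end{thm}

For $m=1$ the convergence in law is Sodin's theorem \cite{Sod}. All our results other than Theorem \ref{thm:zeta} are unconditional. The next one shows that the CUE reproduces the theorem of Farmer, Gonek and Lee. It also gives a closed form for the correlation between zeros and critical points.

\begin{prop}\label{prop:check}
For $0<\alpha\leq1$, the function $F_1(\alpha)$ is given by the series (\ref{FGL}), and $F_{0,1}(\alpha)=\alpha-2\alpha^2$. For $\alpha\geq1$,
\[
F_{0,1}(\alpha)=\Res_{w=-2}\ \frac{w+4}{w^3}\exp\Big(\alpha w-\frac{w^2}{w+2}\Big).
\]
\end{prop}

\subsection{A brief summary of our methods}

Keating and Wei \cite{KW} write a derivative of order $m$ as a Fa\`a di Bruno polynomial in $m$ power sums. They attach an auxiliary variable $t_j$ to each power sum, evaluate contour integrals containing $\exp(Lw+t_1/w+\cdots+t_m/w^m)$ as determinants, and finally differentiate at $t=0$. We apply this device to the \emph{logarithm} of the Fa\`a di Bruno polynomial, because the coefficients of $\log\Lambda_m$ are the numbers $-p_n^{(m)}/n$. For $m=1$, this expansion is the matrix counterpart of the expansion in powers of $\zeta'/\zeta$ used in \cite{FGL}.

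Two changes are needed. First, the differential operator in the $t_j$ now has infinite order, and the series for the logarithm need not converge at a given point near the unit circle. We therefore work with one Fourier coefficient at a time, for which the terms decay faster than geometrically, uniformly in $N$ (Lemma \ref{lem:bounds}). Second, the generating function is no longer a moment of $\Lambda$, and must be evaluated differently. We do this in two ways. One uses Schur orthogonality, as in \cite{DE,Rod}, together with Giambelli's formula. The other uses the Geronimo--Case--Borodin--Okounkov identity. That only finitely many of its terms contribute at a given frequency is analogous to an observation of Conrey and Snaith \cite{CS2}. The passage to $\Xi$ follows the Herglotz function arguments of Aizenman and Warzel \cite{AW} and Sodin \cite{Sod}; see also \cite{NN}.

\subsection{Notation}

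Zeros are counted with multiplicity, $J_n$ and $I_n$ are the Bessel and modified Bessel functions of the first kind, and $\widehat g(\alpha)=\int g(x)e^{-2\pi\ii\alpha x}dx$. We write $\Delta(u)$ for the Vandermonde determinant and $[z^a]f$ for the coefficient of $z^a$ in $f$. Empty determinants equal $1$.

For symmetric functions we follow \cite[Chapter I]{Mac}. The Schur functions $s_\lambda$ are orthonormal for the Hall inner product, which we take to be linear in its first argument, and the power sums satisfy
\begin{equation}\label{hall}
\langle p_{n_1}\cdots p_{n_k},p_{n'_1}\cdots p_{n'_k}\rangle=n_1\cdots n_k\,\#\{\pi\in S_k:n'_i=n_{\pi(i)}\text{ for all }i\}.
\end{equation}
Under $\E$, symmetric functions are evaluated at $e^{-\ii\theta_1},\ldots,e^{-\ii\theta_N}$, so that $p_n=p_n^{(0)}$. Orthogonality of the characters of $\mathbb U(N)$ gives
\begin{equation}\label{schur}
\E[f\,\overline g]=\sum_{\ell(\lambda)\leq N}\langle f,s_\lambda\rangle\overline{\langle g,s_\lambda\rangle},
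\qquad\text{and hence}\qquad \E|f|^2\leq\langle f,f\rangle .
\end{equation}
The part of degree $n$ of a formal series of symmetric functions $f$ is denoted by $f_{[n]}$.

\section{Lemmas and propositions}

This section expresses $p_n^{(m)}$ and $Y_m$ as power series in certain linear statistics, and then computes the averages of such series. For $j\geq1$ and $\re\omega\geq0$, put
\[
X_j(\omega)=\sum_{n=1}^\infty\frac{n^{j-1}e^{-n\omega/N}}{(j-1)!\,N^j}\,p_n .
\]
We regard this as a formal series. For $\re\omega>0$ it converges when evaluated at the $e^{-\ii\theta_i}$. Given $u,v\in\mathbb C^d$, we also put
\begin{equation}\label{defR}
R_m(\omega)=\Big(1+2\frac d{d\omega}\Big)^m\prod_{i=1}^d\frac{\omega+u_i}{\omega+v_i},\qquad
\widetilde X_j(\omega)=\sum_{i=1}^d\Big(\frac1{(\omega+u_i)^j}-\frac1{(\omega+v_i)^j}\Big).
\end{equation}
The relevant Fa\`a di Bruno polynomial is
\[
B_m(\eta)=\Big(\frac d{dy}\Big)^m\exp\Big(y-\sum_{j\geq1}\frac{(-2y)^j}{j}\eta_j\Big)\bigg|_{y=0}.
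\]
It depends only on $\eta_1,\ldots,\eta_m$, and $B_m(0)=1$. For example $B_1=1+2\eta_1$. Hence
\[
\Psi_m(\eta)=\frac12\Big(\frac{B_{m+1}(\eta)}{B_m(\eta)}-1\Big),\qquad
\Phi_{m,\alpha}(\eta)=\eta_1-\alpha\log B_m(\eta)
\]
are holomorphic near the origin and vanish there.

\begin{lem}\label{lem:bell}
For $\re\omega>0$ and $n\geq1$,
\[
Y_m(\omega)=\Psi_m(X(\omega)),\qquad \frac{R_m'}{R_m}(\omega)=\Psi_m(\widetilde X(\omega)),\qquad
p_n^{(m)}=N\,\Phi_{m,n/N}(X(0))_{[n]} .
\]
\end{lem}

\begin{proof}
Let $f$ be holomorphic and non-zero at $\omega$, and let $\eta_j=(-1)^{j-1}(\log f)^{(j)}(\omega)/(j-1)!$. The function $f_m=(1+2\,d/d\omega)^mf$ is the $m$-th derivative of $e^yf(\omega+2y)$ at $y=0$. Expanding $\log f(\omega+2y)$ in powers of $y$ gives $f_m=fB_m(\eta)$. As $f_{m+1}=f_m+2f_m'$, it follows that $f_m'/f_m=\Psi_m(\eta)$.

For $f=R_0$ we have $\eta_j=\widetilde X_j(\omega)$. For $f(\omega)=\Lambda(e^{-\omega/N})$ we have $\eta_j=X_j(\omega)$ and $f_m(\omega)=\Lambda_m(e^{-\omega/N})$, so that
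\[
\log f_m(\omega)=-\sum_{n\geq1}\frac{p_n^{(m)}}ne^{-n\omega/N},\qquad \frac{f_m'}{f_m}=Y_m .
\]
This proves the first two identities. For the third, compare the coefficients of $e^{-n\omega/N}$ in $\log f_m=\log f+\log B_m(X(\omega))$ when $\re\omega$ is large.
\end{proof}

The next lemma provides the bounds that justify our interchanges of limits.

\begin{lem}\label{lem:bounds}
\emph{(i)} Let $M=X_{j_1}(\omega_1)\cdots X_{j_k}(\omega_k)$, with $k\geq1$ and $\re\omega_l\geq0$. For $n\leq\alpha_0N$,
\[
N\,\E|M_{[n]}|^2\leq\frac{k!}{(2k-1)!}\,e^{2k\alpha_0}\alpha_0^{2k-1}.
\]
\emph{(ii)} The function $W_m=\frac12+Y_m$ has positive real part for $\re\omega>0$, and
\begin{equation}\label{rec}
W_{m+1}=W_m+W_m'/W_m .
\end{equation}
Moreover, $(\E|Y_m(\omega)|^{2k})^{1/2k}\leq(m+\sqrt k)/\re\omega$ for all integers $k\geq1$.
\end{lem}

\begin{proof}
(i) We have $M_{[n]}=\sum c(n_1,\ldots,n_k)p_{n_1}\cdots p_{n_k}$, summed over positive integers with $n_1+\cdots+n_k=n$, where $|c|\leq(e^{\alpha_0}/N)^k$. By (\ref{hall}) and (\ref{schur}),
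\[
\E|M_{[n]}|^2\leq k!\Big(\frac{e^{\alpha_0}}N\Big)^{2k}\sum n_1\cdots n_k .
\]
The last sum equals $\binom{n+k-1}{2k-1}$, which is at most $n^{2k-1}/(2k-1)!$.

(ii) Positivity follows from (\ref{defY}). In the notation of the previous proof $f_{m+1}=2W_mf_m$, and logarithmic differentiation gives (\ref{rec}). Let $\sigma=\re\omega$. The Schwarz--Pick lemma gives $|W_m'|\leq(\re W_m)/\sigma$, so $|Y_m-Y_0|\leq m/\sigma$. Finally, (\ref{hall}) and (\ref{schur}) give
\[
\E|Y_0(\omega)|^{2k}\leq k!\Big(\frac1{N^2}\sum_{n\geq1}ne^{-2n\sigma/N}\Big)^k\leq\frac{k!}{(2\sigma)^{2k}}.\qedhere
\]
\end{proof}

We shall use two facts about rational functions. The first is that
\[
L_j(z)=\frac1{(j-1)!}\sum_{n\geq1}n^{j-1}z^n
\]
is rational, has its only pole at $z=1$, and is bounded at infinity. Differentiating $L_1(e^{-u})=1/(e^u-1)$ shows that, for bounded $u\neq0$ and large $N$,
\begin{equation}\label{Lj}
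N^{-j}L_j(e^{-u/N})=u^{-j}+O(1/N).
\end{equation}
The second is a formula for coefficients.

\begin{lem}\label{lem:coef}
Let $0<\rho<\pi N$, and let $f$ be a rational function whose finite poles lie in $\{e^{-u/N}:|u|<\rho\}$. If $a\geq0$ and $f(z)z^{-a}\to0$ as $z\to\infty$, then
\[
[z^a]f=\frac1N\oint_{|u|=\rho}f(e^{-u/N})\,e^{au/N}du .
\]
\end{lem}

\begin{proof}
The residues of $f(z)z^{-a-1}$ in $\mathbb C$ sum to zero. The residue at $0$ is $[z^a]f$. In the others, substitute $z=e^{-u/N}$.
\end{proof}

Call $\Phi$ \emph{admissible} if it is a power series in finitely many of the $X_j(\omega)$, $\re\omega\geq0$, whose coefficients do not depend on $N$, which has no constant term, and which converges near the origin. Each $\Phi_{[n]}$ is then a finite sum. Let $\widetilde\Phi(u,v)$ be obtained by replacing each $X_j(\omega)$ by $\widetilde X_j(\omega)$. For $x,y\in\R^d$ define
\begin{equation}\label{defC}
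C_d[\Phi](x,y)=\oint_{|u_i|=\rho,\ |v_i|=2\rho}e^{\sum_i(x_iu_i+y_iv_i)}\det_{d\times d}\Big(\frac1{v_j-u_i}\Big)\,\widetilde\Phi(u,v)\,du\,dv .
\end{equation}
We take $\rho$ large in terms of $d$ and $\Phi$. The series $\widetilde\Phi$ then converges uniformly on the contours, and the integral does not depend on $\rho$. It is antisymmetric in $x$ and in $y$. The following proposition, in which the auxiliary variables first appear, shows that $C_d$ describes the Schur coefficients.

\begin{prop}\label{prop:coef}
Let $M$ be as in Lemma \ref{lem:bounds}, and put $V(u)=\sum_{l=1}^kt_l(\omega_l+u)^{-j_l}$. Then
\begin{equation}\label{Cdet}
C_d[M](x,y)=\partial_{t_1}\cdots\partial_{t_k}\det_{d\times d}\Big(\oint e^{x_iu+y_jv}\,\frac{e^{V(u)-V(v)}-1}{v-u}\,du\,dv\Big)\bigg|_{t=0},
\end{equation}
where $|u|=\rho$ and $|v|=2\rho$. If $\lambda=(a_1,\ldots,a_d\,|\,b_1,\ldots,b_d)$ in Frobenius notation, then uniformly for $|\lambda|\leq\alpha_0N$,
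\[
\langle M,s_\lambda\rangle=\frac{(-1)^{b_1+\cdots+b_d}}{N^d}\Big(C_d[M]\Big(\frac aN,\frac bN\Big)+O\Big(\frac1N\Big)\Big).
\]
Both $\langle M,s_\lambda\rangle$ and $C_d[M]$ vanish if $d>k$.
\end{prop}

\begin{proof}
The term $-1$ in (\ref{Cdet}) integrates to zero in $u$. After it is dropped, expanding the determinant gives the integral (\ref{defC}) with $\exp\sum_i(V(u_i)-V(v_i))=\exp\sum_lt_l\widetilde X_{j_l}(\omega_l)$ in place of $\widetilde\Phi$. This proves (\ref{Cdet}).

Next, $M=\partial_{t_1}\cdots\partial_{t_k}\exp(\sum_lt_lX_{j_l}(\omega_l))|_{t=0}$. By the Cauchy identity, the coefficient of $s_\lambda$ in this exponential is $s_\lambda[H]$, the value of $s_\lambda$ when the complete symmetric functions are specialised to the Taylor coefficients of
\[
H(z)=\exp\Big(\sum_{l=1}^kt_lN^{-j_l}L_{j_l}(ze^{-\omega_l/N})\Big).
\]
Giambelli's formula and the generating function for hooks \cite[I.3, Examples]{Mac} read
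\[
s_\lambda[H]=\det_{d\times d}\big(s_{(a_i|b_j)}[H]\big),\qquad
\sum_{a,b\geq0}(-1)^bs_{(a|b)}[H]\,z^aw^b=\frac{H(z)/H(w)-1}{z-w}.
\]
Each Taylor coefficient in $t$ of $H(z)/H(w)-1$ has the form $P(z,w)/(Q(z)Q(w))$. Here the zeros of $Q$ are among the points $e^{\omega_l/N}$, the degree of $P$ in each variable is at most $\deg Q$, and $P(z,z)=0$. Division by $z-w$ lowers both degrees of $P$. So Lemma \ref{lem:coef} applies in each variable, for all $a,b\geq0$. Using (\ref{Lj}), we find that
\[
(-1)^bN\,s_{(a|b)}[H]=\oint e^{(au+bv)/N}\,\frac{e^{V(u)-V(v)}-1}{v-u}\,du\,dv+O(1/N)
\]
holds for each Taylor coefficient in $t$, uniformly for $a,b\leq\alpha_0N$. Taking determinants gives the asymptotic formula. The entries of both determinants vanish at $t=0$, which gives the last assertion.
\end{proof}

For admissible $\Phi$ and $\Psi$ we write
\[
(\Phi,\Psi)_\alpha=\sum_{d=1}^\infty\frac1{(d!)^2}\int_{\Sigma_d(\alpha)}C_d[\Phi]\,\overline{C_d[\Psi]}\,d\mu .
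\]

\begin{prop}\label{prop:limit}
Let $\Phi,\Psi$ be admissible. Then $N\,\E[\Phi_{[n]}\overline{\Psi_{[n]}}]$ is bounded, uniformly in $N$, for $n\leq\alpha_0N$. As $N\to\infty$ with $n/N\to\alpha>0$, it converges to $(\Phi,\Psi)_\alpha$. The limit may be taken term by term in the expansions of $\Phi$ and $\Psi$ into monomials.
\end{prop}

\begin{proof}
Suppose first that $\Phi$ and $\Psi$ are monomials. The partitions of $n$ with Frobenius rank $d$ and $\ell(\lambda)\leq N$ correspond to integers
\[
a_1>\cdots>a_d\geq0,\qquad N>b_1>\cdots>b_d\geq0,\qquad\sum_i(a_i+b_i)=n-d .
\]
By (\ref{schur}) and Proposition \ref{prop:coef}, only finitely many $d$ contribute. Each contributes, up to $O(1/N)$, a Riemann sum of mesh $1/N$ for the integral of $C_d[\Phi]\overline{C_d[\Psi]}$ over the part of $\Sigma_d(\alpha)$ where $x$ and $y$ are decreasing. The integrand is continuous and is symmetric in $x$ and in $y$. The limit is therefore $(\Phi,\Psi)_\alpha$.

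In general, write $\Phi=\sum_M\phi_MM$. The sum of the $|\phi_M|$ over monomials with $k$ factors is at most $c^k$ for some constant $c$, and likewise for $\Psi$. The bound in Lemma \ref{lem:bounds}(i) decays faster than any geometric sequence in $k$. By the Cauchy--Schwarz inequality, the double series for $N\,\E[\Phi_{[n]}\overline{\Psi_{[n]}}]$ is dominated by a convergent series that does not depend on $N$ or on $n\leq\alpha_0N$. This gives boundedness and termwise convergence.

The same bound holds for $(M,M)_\alpha$. Hence $\sum_M\phi_M(C_d[M])_{d\geq1}$ converges in the Hilbert space $\bigoplus_dL^2(\Sigma_d(\alpha),(d!)^{-2}d\mu)$. For each $d$ it also converges uniformly to $C_d[\Phi]$, by (\ref{defC}). So the termwise limits sum to $(\Phi,\Psi)_\alpha$.
\end{proof}

Our second evaluation of these limits starts from a known identity for Toeplitz determinants.

\begin{lem}[Geronimo--Case \cite{GC}, Borodin--Okounkov \cite{BO}]\label{lem:BO}
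Let $\varphi_\pm(z)=\exp\sum_{n\geq1}c_{\pm n}z^{\pm n}$, where $c_n$ decays exponentially in $|n|$. Then
\[
\E\exp\sum_{n\geq1}\big(c_np_n+c_{-n}\overline{p_n}\big)=\exp\Big(\sum_{n\geq1}nc_nc_{-n}\Big)\det(1-\mathsf K),
\]
where $\mathsf K$ acts on $\ell^2\{N,N+1,\ldots\}$ and $\mathsf K(i,j)=\sum_{l\geq1}(\varphi_-/\varphi_+)_{i+l}\,(\varphi_+/\varphi_-)_{-j-l}$. The subscripts denote Laurent coefficients on the unit circle.
\end{lem}

Expand the Fredholm determinant, apply the Cauchy--Binet and Andr\'eief identities, and sum the geometric series over $i\geq N$ and $l\geq1$. This gives
\begin{equation}\label{fred}
\det(1-\mathsf K)=\sum_{r\geq0}\frac{(-1)^r}{(r!)^2}\oint\det_{r\times r}\Big(\frac1{1-z'_j/z_i}\Big)^2\prod_{i=1}^r\Big(\frac{z_i'}{z_i}\Big)^{N+1}\frac{\varphi_-(z_i)\varphi_+(z'_i)}{\varphi_+(z_i)\varphi_-(z'_i)}\frac{dz_i\,dz_i'}{z_iz_i'},
\end{equation}
on circles with $|z'_j|<|z_i|$ in the annulus where $\log\varphi_+$ and $\log\varphi_-$ converge.

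Fix $J\geq1$. For $t,t'\in\mathbb C^J$ put
\[
V_t(u)=\sum_{j=1}^J\frac{t_j}{u^j},\qquad S(w)=\sum_{j,l=1}^J\frac{(j+l-1)!}{(j-1)!\,(l-1)!}\,\frac{t_jt'_l}{w^{j+l}},
\]
and define, with $|u_i|=|v_i|=1$ and $|w|=3$,
\begin{multline}\label{defG}
G_r(\alpha;t,t')=\frac{(-1)^r}{(r!)^2}\oint e^{(\alpha-r)w+S(w)}\det_{r\times r}\Big(\frac1{w-u_i-v_j}\Big)^2\\
\times\prod_{i=1}^re^{u_i+v_i+V_t(w-v_i)-V_t(u_i)+V_{t'}(w-u_i)-V_{t'}(v_i)}\,du\,dv\,dw .
\end{multline}
Near $\alpha=r$ this reduces to Hankel determinants of the kind used in \cite{KW}, namely
\[
T_r(t)=\det_{r\times r}\Big(\oint_{|u|=1}u^{i+j-2}e^{u-V_t(u)}du\Big).
\]

\begin{lem}\label{lem:G}
The function $G_r$ is entire. Its partial derivatives in $(t,t')$ of total order $k\geq1$ at $t=t'=0$ have modulus at most $c^kk^{-k/2}$, where $c$ is locally uniform in $\alpha\in\mathbb C$. The same bound holds for $T_r$. For $r\geq1$,
\begin{equation}\label{Gedge}
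G_r(\alpha;t,t')=(-1)^rT_r(t)T_r(t')\frac{(\alpha-r)^{2r^2-1}}{(2r^2-1)!}+O\big(|\alpha-r|^{2r^2}\big)\qquad(\alpha\to r).
\end{equation}
\end{lem}

\begin{proof}
The integrand is entire in $(\alpha,t,t')$ and the contours are compact. We may dilate all contours by a common factor $\rho\geq1$. If all $|t_j|,|t'_j|\leq b$, this gives
\[
|G_r|\leq\exp O\big(\rho+b/\rho+b^2/\rho^2\big).
\]
Take $\rho=k$ and $b=k^{3/2}$. Cauchy's estimate then bounds the derivatives by $k!\,k^{-3k/2}e^{O(k)}$. The argument for $T_r$ is the same.

By Cauchy's determinant formula, the squared determinant in (\ref{defG}) equals
\[
\Delta(u)^2\Delta(v)^2\prod_{i,j}(w-u_i-v_j)^{-2}.
\]
So the integrand without the factor $e^{(\alpha-r)w}$ is holomorphic for $|w|>2$, and as $w\to\infty$ it is
\[
w^{-2r^2}\Big(\Delta(u)^2\Delta(v)^2\prod_ie^{u_i-V_t(u_i)+v_i-V_{t'}(v_i)}+O(1/w)\Big).
\]
Integrating term by term in $w$ and using Andr\'eief's identity in $u$ and $v$ gives (\ref{Gedge}).
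\end{proof}

\begin{prop}\label{prop:swap}
Let $\mathbf k,\mathbf l$ be non-zero multi-indices of length $J$, and let $X^{\mathbf k}=\prod_jX_j(0)^{k_j}$. As $N\to\infty$ with $n/N\to\alpha>0$,
\[
N\,\E\Big[(X^{\mathbf k})_{[n]}\,\overline{(X^{\mathbf l})_{[n]}}\Big]\longrightarrow\sum_{0\leq r\leq\alpha}\partial_t^{\mathbf k}\partial_{t'}^{\mathbf l}G_r(\alpha;0,0).
\]
\end{prop}

\begin{proof}
Let $H_t(z)=\exp\sum_jt_jN^{-j}L_j(z)$ and $0<q<1/8$. Apply Lemma \ref{lem:BO} with $\varphi_+(z)=H_t(\sqrt q\,z)$ and $\varphi_-(z)=H_{t'}(\sqrt q/z)$. In (\ref{fred}) substitute $z_i=1/(\sqrt q\,x_i)$ and $z'_i=\sqrt q\,y_i$. Differentiating in $t$ and $t'$, we obtain
\begin{equation}\label{qseries}
\sum_{n\geq1}q^n\,\E\Big[(X^{\mathbf k})_{[n]}\overline{(X^{\mathbf l})_{[n]}}\Big]=\sum_{r\geq0}q^{rN}P_r(q),
\end{equation}
where
\begin{gather*}
P_r(q)=\frac{(-q)^r}{(r!)^2}\,\partial_t^{\mathbf k}\partial_{t'}^{\mathbf l}\,e^{S_N(q)}\oint\det_{r\times r}\Big(\frac1{1-qx_iy_j}\Big)^2\prod_{i=1}^r(x_iy_i)^N\frac{H_{t'}(qx_i)H_t(qy_i)}{H_t(1/x_i)H_{t'}(1/y_i)}\,dx\,dy\,\bigg|_{t=t'=0},\\
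S_N(q)=\sum_{j,l}\frac{(j+l-1)!}{(j-1)!\,(l-1)!}\,t_jt'_l\,N^{-j-l}L_{j+l}(q),
\end{gather*}
and $|x_i|=|y_i|=2$. By Hadamard's inequality, the series over $r$ before differentiation converges uniformly for complex $|q|\leq1/8$ and bounded $t,t'$. This justifies differentiating it, and allows us to compare coefficients of $q^n$ in (\ref{qseries}). Only the terms with $rN\leq n$ contribute.

After the differentiation the integrand is rational, and its only poles inside the contours are at $x_i=1$ and $y_i=1$. Taking residues there shows that $P_r$ is a rational function of $q$ with no finite pole other than $q=1$. For any $q\neq1$ it is given by the same integral over sufficiently small loops around $1$. As $q\to\infty$, the $L_j$ stay bounded and the squared determinant is $O(q^{-2r})$, so $P_r(q)=O(q^{-r})$. Lemma \ref{lem:coef} therefore gives, whenever $n\geq\max(1,rN)$,
\[
N\,[q^{n-rN}]P_r=\oint_{|w|=3}e^{(n/N-r)w}P_r(e^{-w/N})\,dw .
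\]
For $q=e^{-w/N}$ with $|w|=3$, we may use the loops $x_i=e^{u_i/N}$, $y_i=e^{v_i/N}$ with $|u_i|=|v_i|=1$. The factor $N^{-2r}$ from $dx\,dy$ cancels the factor $N^{2r}$ from the determinant. By (\ref{Lj}) the integrand converges uniformly, and the limit of the integral is $\partial_t^{\mathbf k}\partial_{t'}^{\mathbf l}G_r(\alpha;0,0)$. If $\alpha$ is an integer, the term $r=\alpha$ may be present or absent for a given $N$. This does not matter, since its limit is zero by (\ref{Gedge}).
\end{proof}

\section{Main results}

Our first main theorem gives the correlations of every order. In it, the characteristic polynomial is replaced by the rational function $R_0$ of (\ref{defR}).

We recall some standard facts (see, e.g., \cite{AW}). Let $\mathcal H$ be the space of holomorphic functions on $\re\omega>0$ with non-negative real part, with the topology of locally uniform convergence. For $a,b>0$ the set $\{W\in\mathcal H:|W(a)|\leq b\}$ is compact. Each $W\in\mathcal H$ determines a constant $c\geq0$ and a positive measure $\nu$ on $\R$, its \emph{boundary measure}, such that for $a>0$
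\begin{equation}\label{herglotz}
W(\omega)-W(a)=c(\omega-a)+\int_\R\Big(\frac1{\omega+2\pi\ii x}-\frac1{a+2\pi\ii x}\Big)d\nu(x),\qquad\re W(a)\geq ca .
\end{equation}
The map $W\mapsto\nu$ is continuous for the vague topology.

\begin{thm}\label{thm:all}
Let $k,l\geq1$, let $m_a,m'_b\geq0$ be integers, and let $\re\omega_a,\re\omega'_b>0$. As $N\to\infty$, the moment (\ref{mixed}) converges to the absolutely convergent series
\[
\sum_{d=1}^\infty\frac1{(d!)^2}\int_{[0,\infty)^d}\int_{[0,1]^d}C_d(x,y)\,\overline{C'_d(x,y)}\,dy\,dx,
\]
where, for $\rho$ sufficiently large,
\[
C_d(x,y)=\oint_{|u_i|=\rho,\ |v_i|=2\rho}e^{\sum_i(x_iu_i+y_iv_i)}\det_{d\times d}\Big(\frac1{v_j-u_i}\Big)\prod_{a=1}^k\frac{R'_{m_a}}{R_{m_a}}(\omega_a)\,du\,dv,
\]
and $C'_d$ is formed in the same way from the $m'_b$ and $\omega'_b$. The functions $W_m$ and the processes $\X_N^{(m)}$, $m\geq0$, converge jointly in law, and these moments determine the limiting law.
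\end{thm}

\begin{proof}
Let $\Phi=\prod_aY_{m_a}(\omega_a)$ and $\Psi=\prod_bY_{m'_b}(\omega'_b)$. Each is the sum of its homogeneous parts. By Lemma \ref{lem:bell}, those parts come from admissible series with $C_d[\Phi]=C_d$ and $C_d[\Psi]=C'_d$. Parts of different degrees are orthogonal, so (\ref{mixed}) equals $\sum_{n\geq1}\E[\Phi_{[n]}\overline{\Psi_{[n]}}]$. Proposition \ref{prop:limit} and bounded convergence give
\[
\sum_{1\leq n\leq\alpha_0N}\E\big[\Phi_{[n]}\overline{\Psi_{[n]}}\big]\longrightarrow\int_0^{\alpha_0}(\Phi,\Psi)_\alpha\,d\alpha .
\]
Let $0<\delta<\min_a\re\omega_a$. Subtracting $\delta$ from every $\omega_a$ multiplies $\Phi_{[n]}$ by $e^{\delta n/N}$. Hence, by Lemma \ref{lem:bounds}(ii) and H\"older's inequality,
\[
\sum_{n>\alpha_0N}\E|\Phi_{[n]}|^2\leq e^{-2\delta\alpha_0}\,\E\prod_a|Y_{m_a}(\omega_a-\delta)|^2=O(e^{-2\delta\alpha_0}),
\]
uniformly in $N$ and $\alpha_0\geq0$. In particular $\int_0^\infty(\Phi,\Phi)_\alpha\,d\alpha$ is finite. The same holds for $\Psi$. Letting $\alpha_0\to\infty$ and using Fubini's theorem gives the formula.

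By Lemma \ref{lem:bounds}(ii), the laws of the $W_m$ are tight in $\mathcal H$. Any finite collection of values $Y_m(\omega)$ has sub-Gaussian moments, uniformly in $N$. All its joint moments converge, those with exactly one of $k,l$ equal to zero being zero. It therefore converges in law, and the limit is determined by its moments. So the $W_m$ converge jointly in $\mathcal H$. By (\ref{defY}), the boundary measure of $W_m$ is the counting measure of $\X_N^{(m)}$, and the last assertion follows.
\end{proof}

The second main theorem is the general form of Theorem \ref{thm:bessel}. From now on $\Phi_{m,\alpha}$ also denotes the admissible series $\Phi_{m,\alpha}(X(0))$.

\begin{thm}\label{thm:first}
For all $m,m'\geq0$ and $\alpha>0$ the limit (\ref{defF}) exists and is real, and
\[
F_{m,m'}(\alpha)=\sum_{d=1}^\infty\frac1{(d!)^2}\int_{\Sigma_d(\alpha)}C_d[\Phi_{m,\alpha}]\,C_d[\Phi_{m',\alpha}]\,d\mu,
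\]
where, on the contours of (\ref{defC}),
\[
C_d[\Phi_{m,\alpha}](x,y)=\delta_{d,1}-\alpha\oint e^{\sum_i(x_iu_i+y_iv_i)}\det_{d\times d}\Big(\frac1{v_j-u_i}\Big)\log\frac{R_m(0)}{R_0(0)}\,du\,dv .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:bell}, the expression under the limit in (\ref{defF}) is
\[
N\,\E\Big[(\Phi_{m,n/N})_{[n]}\overline{(\Phi_{m',n/N})_{[n]}}\Big].
\]
Since $\Phi_{m,\alpha}$ is affine in $\alpha$, Proposition \ref{prop:limit} shows that this tends to $(\Phi_{m,\alpha},\Phi_{m',\alpha})_\alpha$. The functions $C_d[\Phi_{m,\alpha}]$ are real, because $\Phi_{m,\alpha}$ has real coefficients. Finally, (\ref{Cdet}) gives $C_d[X_1(0)]=\delta_{d,1}$, and the proof of Lemma \ref{lem:bell} gives $B_m(\widetilde X(0))=R_m(0)/R_0(0)$.
\end{proof}

To specialise to $m=1$, let $D$ be entire of order less than one with $D(0)=0$. Termwise integration gives
\begin{equation}\label{laplace}
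-\log(1+2\partial_t)D(t)\Big|_{t=0}=\sum_{k\geq1}\frac{(-2)^k}kD^{(k)}(0)=\int_0^\infty e^{-\tau/2}D(-\tau)\frac{d\tau}\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bessel}]
By (\ref{Cdet}), $C_d[X_1(0)^k]=D^{(k)}(0)$, where $D(t)$ is the determinant in (\ref{Cdet}) with $V(u)=t/u$. We have
\[
\frac{e^{t/u-t/v}-1}{v-u}=\frac1{uv}\int_0^te^{\sigma/u}e^{-\sigma/v}d\sigma,\qquad
\oint e^{xu+\sigma/u}\frac{du}u=I_0(2\sqrt{\sigma x}).
\]
Therefore $D(-\tau)=(-1)^d\det(K_\tau(x_i,y_j))$, and $D$ has order at most $1/2$. As $\Phi_{1,\alpha}=\eta_1-\alpha\log(1+2\eta_1)$, equation (\ref{laplace}) shows that $C_d[\Phi_{1,\alpha}]$ is the expression squared in Theorem \ref{thm:bessel}. Now apply Theorem \ref{thm:first}.
\end{proof}

The third main theorem is the general form of Theorem \ref{thm:pieces}. We take $J=\max(1,m,m')$.

\begin{thm}\label{thm:second}
For $m,m'\geq0$ and $\alpha>0$,
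\[
F_{m,m'}(\alpha)=\sum_{0\leq r\leq\alpha}f_r^{m,m'}(\alpha),\qquad
f_r^{m,m'}(\alpha)=\Phi_{m,\alpha}(\partial_t)\,\Phi_{m',\alpha}(\partial_{t'})\,G_r(\alpha;t,t')\Big|_{t=t'=0}.
\]
The series defining $f_r^{m,m'}$ converges absolutely, and its sum is entire in $\alpha$. For $r\geq1$,
\[
f_r^{m,m'}(\alpha)=(-1)^r\kappa_{m,r}\,\kappa_{m',r}\,\frac{(\alpha-r)^{2r^2-1}}{(2r^2-1)!}+O\big(|\alpha-r|^{2r^2}\big),\qquad
\kappa_{m,r}=\Phi_{m,r}(\partial_t)T_r(t)\Big|_{t=0}.
\]
\end{thm}

\begin{proof}
The coefficients of $\Phi_{m,\alpha}$ grow at most geometrically. By Lemma \ref{lem:G}, the series for $\kappa_{m,r}$ converges absolutely, and that for $f_r^{m,m'}$ converges absolutely and locally uniformly for $\alpha\in\mathbb C$. By Proposition \ref{prop:limit} we may compute $F_{m,m'}$ term by term. We insert the limits from Proposition \ref{prop:swap} and move the finite sum over $r$ outside. This gives the first formula. The second follows from (\ref{Gedge}), since locally uniform convergence lets us compute Taylor coefficients in $\alpha$ term by term.
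\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
Take $m=m'=1$ in Theorem \ref{thm:second}. It remains to identify $\kappa_{1,r}$ and to show that it is not zero. Since $\oint u^{k-1}e^{u+\tau/u}du=\tau^{k/2}I_k(2\sqrt\tau)$, we have
\[
T_r(-\tau)=\tau^{r^2/2}\det_{r\times r}\big(I_{i+j-1}(2\sqrt\tau)\big).
\]
Thus $T_r(0)=0$ and $T_r'(0)=-\delta_{r,1}$, and (\ref{laplace}) gives $\kappa_{1,r}=\kappa_r$.

For $r=1$ the integral in (\ref{kappa}) is $\sum_{k\geq1}2^k/k!$, so $\kappa_1=e^2-2$. For $r\geq2$, reversing the columns turns the determinant into $(-1)^{r(r-1)/2}\det(I_{r+i-j}(2\sqrt\tau))$. Consider $r$ independent continuous-time simple random walks of rate one, started at $1,\ldots,r$. By the Karlin--McGregor formula \cite{KM}, $e^{-rs}\det(I_{r+i-j}(s))$ is the probability that at time $s$ they are at $r+1,\ldots,2r$ and have never met. This is positive for $s>0$. So the integrand in (\ref{kappa}) has constant sign, and $\kappa_r\neq0$.
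\end{proof}

We turn to the zeta-function. We need two known estimates. The first is due to Selberg \cite{Sel} (see also \cite{GGM}): on RH, if $a\to\infty$ and $a=o(\log T)$, then
\begin{equation}\label{selberg}
\int_T^{2T}\Big|\frac{\zeta'}\zeta\Big(\frac12+\frac a{\log T}+\ii h\Big)\Big|^2dh\ll\frac{T\log^2T}{a^2}.
\end{equation}
The second is due to Fujii \cite{Fuj}: every moment of the number of points of $\X^{(0)}_{\Xi,T}$ in a fixed bounded interval stays bounded as $T\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Put
\[
W^\Xi_m(\omega)=\frac d{d\omega}\log\Xi^{(m)}\Big(h+\frac{\ii\omega}{\log T}\Big).
\]
The function $\Xi^{(m)}$ is entire of order one, and is even or odd. On RH its zeros are real and interlace those of $\Xi^{(m+1)}$, by Laguerre's theorem. Hadamard's factorisation shows that $W_m^\Xi\in\mathcal H$, with boundary measure $\X_{\Xi,T}^{(m)}$. These functions satisfy the recursion (\ref{rec}).

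We first treat $m=0$. We have $W_0^\Xi(a)=(\log T)^{-1}(\xi'/\xi)(\frac12+a/\log T-\ii h)$. Stirling's formula and (\ref{selberg}) give
\[
\lim_{a\to\infty}\limsup_{T\to\infty}\frac1T\int_T^{2T}\Big|W_0^\Xi(a)-\frac12\Big|^2dh=0 .
\]
So the laws of $W_0^\Xi$ are tight, and any subsequential limit $W$ satisfies $W(a)\to1/2$ in probability as $a\to\infty$. Its boundary measure $\nu$ is the sine process, by the GUE hypothesis. In (\ref{herglotz}) we must have $c=0$ almost surely, and hence, in probability,
\[
W(\omega)=\frac12+\lim_{a\to\infty}\int_\R\Big(\frac1{\omega+2\pi\ii x}-\frac1{a+2\pi\ii x}\Big)d\nu(x).
\]
This determines the law of $W$. The same argument applies to the CUE function $W_0$, by Lemma \ref{lem:bounds}(ii) and Dyson's theorem. Thus $W_0^\Xi$ and $W_0$ have the same limit in law.

By interlacing, the numbers of points of the $m$-th and the zeroth process in any interval differ by at most $m$. So the limit of $W_m$ has non-zero boundary measure, and has no zeros. The map $W\mapsto W+W'/W$ is continuous at such functions. By induction on $m$, the families $(W_m^\Xi)$ and $(W_m)$ have the same joint limit, and so do their boundary measures.

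Choose $\psi\in C_c(\R)$ with $\int\psi=1$, and consider $\sum_{x,x'}\psi(x)g(x-x')$, summed over the $m$-th and $m'$-th processes. This statistic is uniformly integrable in both models, by interlacing together with Fujii's bound and Lemma \ref{lem:bounds}(ii). Its two expectations therefore have the same limit. For $\Xi$, integrating over $h$ gives the sum in Conjecture \ref{conj}, with an error $O(\log T/T)$ from the endpoints. For the CUE, rotation invariance and Poisson summation give
\begin{equation}\label{poisson}
\frac1{N^2}\sum_{n\in\mathbb Z}\widehat g\Big(\frac nN\Big)\,\E\Big[\overline{p_n^{(m)}}\,p_n^{(m')}\Big].
\end{equation}
The term $n=0$ is $\widehat g(0)$. By Theorem \ref{thm:first} and the boundedness in Proposition \ref{prop:limit}, the terms with $1\leq|n|\leq\alpha_0N$ tend to $\int_{-\alpha_0}^{\alpha_0}\widehat g(\alpha)F_{m,m'}(|\alpha|)\,d\alpha$. Finally, for $b\geq1$, Lemma \ref{lem:bounds}(ii) gives
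\[
\frac1{N^2}\sum_{1\leq n\leq bN}\E|p_n^{(m)}|^2\leq e^2\,\E|Y_m(1/b)|^2\leq e^2(m+1)^2b^2 .
\]
As $\widehat g$ decays rapidly, a dyadic decomposition shows that the terms of (\ref{poisson}) with $|n|>\alpha_0N$ contribute $O(1/\alpha_0)$, uniformly in $N$. Letting $\alpha_0\to\infty$ completes the proof.
\end{proof}

It remains to make the comparison with (\ref{FGL}).

\begin{proof}[Proof of Proposition \ref{prop:check}]
For $\alpha\leq1$ only $r=0$ contributes in Theorem \ref{thm:second}. With $J=1$,
\[
G_0=\sum_{k\geq1}\frac{(tt')^k\alpha^{2k-1}}{k!\,(2k-1)!},\qquad
\Phi_{0,\alpha}(\eta)=\eta,\qquad
\Phi_{1,\alpha}(\eta)=(1-2\alpha)\eta+\alpha\sum_{k\geq2}\frac{(-2\eta)^k}k .
\]
Hence $f_0^{0,1}=\alpha(1-2\alpha)$, and
\[
f_0^{1,1}=\alpha(1-2\alpha)^2+\sum_{k\geq2}\frac{4^k\,k!}{k^2\,(2k-1)!}\,\alpha^{2k+1},
\]
which is (\ref{FGL}).

Now let $m=0$, $m'=1$ and $\alpha\geq1$. Applying $\partial_t$ to the integrand of (\ref{defG}) at $t=0$ produces terms with a pole at $u_i=0$ for at most one $i$. So $f_r^{0,1}=0$ for $r\geq2$. For $r=1$, after dilating the contours by a large factor,
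\[
f_1^{0,1}(\alpha)=\oint\frac{e^{(\alpha-1)w+v}}{(w-v)^2}\Big(\frac1w-\frac1v-\alpha\log\Big(1+\frac2w-\frac2v\Big)\Big)dv\,dw .
\]
The terms $1/w-1/v$ contribute $1-\alpha$. If $\phi$ is holomorphic in a closed disc about $0$ that contains $v_0$ in its interior, then on the boundary circle
\begin{equation}\label{logint}
-\oint\phi(v)\log\Big(1-\frac{v_0}v\Big)dv=\int_0^{v_0}\phi(v)\,dv .
\end{equation}
Take $v_0=2w/(w+2)$, put $y=w-v$, and integrate by parts in $w$. The logarithm contributes
\[
\alpha\oint e^{\alpha w}\int_{w^2/(w+2)}^w\frac{e^{-y}}{y^2}\,dy\,dw=1-\alpha+\oint\frac{w+4}{w^3}\exp\Big(\alpha w-\frac{w^2}{w+2}\Big)dw .
\]
The residue at $w=0$ is $2\alpha^2+\alpha-2$. It cancels $f_0^{0,1}+2(1-\alpha)$, and only the residue at $w=-2$ remains.
\end{proof}

\section{Numerical data}

The first two pieces of $F_1$ begin
\begin{align*}
f_0(\alpha)&=\alpha-4\alpha^2+4\alpha^3+\frac43\alpha^5+\frac{16}{45}\alpha^7+\frac8{105}\alpha^9+O(\alpha^{11}),\\
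f_1(\alpha)&=-(e^2-2)^2(\alpha-1)-\frac43e^4(\alpha-1)^3+O\big((\alpha-1)^4\big).
\end{align*}
Both expansions can be obtained from either Theorem \ref{thm:bessel} or Theorem \ref{thm:pieces}, which checks one formula against the other. In Theorem \ref{thm:bessel}, for example, the coefficient $8/105$ arises as $4/63$ from $d=1$ plus $4/315$ from $d=2$.

At the first peak,
\[
F_1(1)\approx2.781,\qquad F_1'(1^-)\approx15.02,\qquad F_1'(1^+)\approx-14.02 .
\]

The first two constants in (\ref{kappa}) are
\[
\kappa_1=e^2-2\approx5.389,\qquad\kappa_2=-8e^4I_2(4)\approx-2805 .
\]

For higher derivatives, the slope of $F_{m,m'}$ jumps at $\alpha=1$ by $-\kappa_{m,1}\kappa_{m',1}$. Let $\vartheta$ run over the zeros of $\sum_{k=0}^m\vartheta^k/k!$. Then $B_m(-u^{-1},\ldots,-u^{-m})=\prod_\vartheta(1+2\vartheta/u)$, and (\ref{logint}) gives $\kappa_{m,1}=\sum_\vartheta e^{-2\vartheta}-m-1$. The values for $m=0,1,2$ are
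\[
-1,\qquad e^2-2,\qquad 2e^2\cos2-3 .
\]

\end{document}
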